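\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newenvironment{pf}[1][Proof]{\par\medskip{\it #1:} }{\qquad$\diamond$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Centralizers of subgroups and simultaneous conjugacy in the Higman--Thompson groups $V_{n,r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which groups are centralizers of finitely generated subgroups of the Higman--Thompson group $V_{n,r}$. These centralizers are of type $F_\infty$ and undistorted. The centralizer of an arbitrary subgroup is an ascending union of them, and we describe its structure as well. We also solve the simultaneous conjugacy problem in $V_{n,r}$: conjugate tuples admit a conjugator of at most exponential size, and exponential size is already necessary for pairs.
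\end{abstract}

\section{Introduction}

This paper describes the centralizer of any subgroup of a Higman--Thompson group $V_{n,r}$ (the group $G_{n,r}$ of \cite{Higman}; we write $V_n=V_{n,1}$). For finitely generated subgroups we obtain a complete list of the groups which occur. A quantitative form of the analysis solves the simultaneous conjugacy problem, and a separate argument shows that finitely generated centralizers are undistorted.

Our starting point is the theorem of Bleak, Bowman, Gordon Lynch, Graham, Hughes, Matucci and Sapir \cite{BBG}. They show that the centralizer of one element of $V_n$ is a finite direct product of groups of two kinds: Higman--Thompson groups with labels in a finite cyclic group, and wreath products $(A\rtimes\Z)\wr\Sym(q)$ with $A$ finite. Bieniecka \cite{Bieniecka} proves the converse for $V_2$. Centralizers of finite subgroups are described by Mart\'inez-P\'erez and Nucinkis \cite{MN}, and these authors and Matucci \cite{MMN} prove that they are of type $F_\infty$. For Thompson's group $F$, Guba and Sapir \cite{GS} show that element centralizers are undistorted, while \cite{BBG} shows that cyclic subgroups of $V_n$ are undistorted.

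Conjugacy of single elements in $V_{n,r}$ is decidable by Higman's algorithm, as completed by Barker, Duncan and Robertson \cite{BDR}; see \cite{BM, Tarocchi} for another approach and its extensions. Kassabov and Matucci \cite{KM} solve the simultaneous conjugacy problem in $F$. The same problem in $V_n$ is mentioned in \cite{BBG} as work in progress of Barker. His thesis \cite{Barker} treats conjugacy and power conjugacy, and we know of no earlier solution.

Revealing pairs, the tool of \cite{BBG}, are adapted to one element at a time. We use instead a graph obtained by Stallings folding \cite{Stallings}. It is the analogue for $V_{n,r}$ of the Guba--Sapir core of a subgroup of $F$ (see Golan \cite{Golan}), and is close to the type systems of \cite{BBQS}. Related finite-state arguments are applied to Schreier graphs of subgroups of $V$ in \cite{BDPR, HSZ}. From \cite{BBG} we take the division of the Cantor set into a torsion part and non-torsion components. The principle that one germ determines a centralizing element on a component is the stair algorithm of \cite{KM, BBG}.

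Sections \ref{sec:basic}--\ref{sec:arbitrary} contain the structure theorems. Sections \ref{sec:conj} and \ref{sec:dist}, on conjugacy and distortion, can be read in either order.

\subsection{A formal statement of results}

Fix $n\ge2$ and $r\ge1$, and write $C(H)$ for the centralizer of $H$ in $V_{n,r}$.

\begin{theorem}\label{main}
A group is isomorphic to $C(H)$ for some finitely generated $H\le V_{n,r}$ if and only if it is isomorphic to a product
\[
\left(\prod_{i=1}^{s}V_{n,k_i}(L_i)\right)\times\left(\prod_{j=1}^{t}E_j\wr\Sym(q_j)\right),
\]
where $s,t\ge0$, $1\le k_i<n$, $q_j\ge1$, the $L_i$ are finite groups, and the $E_j$ are virtually cyclic (possibly finite) groups.
\end{theorem}

Let us explain the terms. The group $V_{n,k}$ acts on a Cantor set $\CS_{n,k}$. The \emph{labelled group} $V_{n,k}(L)\cong Maps(\CS_{n,k},L)\rtimes V_{n,k}$ consists of the maps
\[
(\xi,y)\mapsto(\xi\gamma,f(\xi)y)
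\]
of $\CS_{n,k}\times L$, with $\gamma\in V_{n,k}$ and $f:\CS_{n,k}\to L$ locally constant. We also allow $k=\infty$, and then require $\gamma$ and $f$ to have compact support.

The left factor is supported on the part of $\CS_{n,r}$ where $H$ acts through a finite group. The index $i$ runs over the conjugacy classes of point stabilizers $K$ there, and $L_i=N_H(K)/K$. The rest of $\CS_{n,r}$ is a finite union of minimal invariant clopen sets. These fall into $t$ isomorphism classes, of sizes $q_j$ and with automorphism groups $E_j$.

If $H$ is cyclic, then each $L_i$ is cyclic, and each $E_j$ has infinite center and so has the form $A\rtimes\Z$. This is Theorem 1.1 of \cite{BBG}. For general $H$ all virtually cyclic groups appear, including those of infinite dihedral type.

For finite $k$, the group $V_{n,k}(L)$ is the centralizer of a finite subgroup of $V_{n,k|L|}$, so it is of type $F_\infty$ by \cite[Section 4]{MMN}. We therefore have the following.

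\begin{corollary}\label{finf}
If $H\le V_{n,r}$ is finitely generated, then $C(H)$ is of type $F_\infty$.
\end{corollary}

Next we remove the hypothesis on $H$.

\begin{theorem}\label{arbitrary}
Let $H$ be any subgroup of $V_{n,r}$.
\begin{enumerate}
\item $C(H)$ is an ascending union of centralizers of finitely generated subgroups. In particular, if $C(H)$ is finitely generated, then it is the centralizer of a finitely generated subgroup.
\item There is an exact sequence
\[
1\to\bigoplus_{i\in I}V_{n,k_i}(L_i)\to C(H)\to\Lambda\to1
\]
with $I$ countable, $L_i$ finite, $k_i\in\{1,\dots,n-1,\infty\}$, and $\Lambda$ locally virtually abelian.
\end{enumerate}
Moreover, every countable locally finite group is isomorphic to the centralizer of a subgroup of $V_{n,r}$.
\end{theorem}

The \emph{size} of an element of $V_{n,r}$ is the number of leaves in either forest of its reduced forest pair.

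\begin{theorem}\label{conj}
There is a computable constant $c_n$ with the following properties. Let $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k\in V_{n,r}$ have total size $\sigma$.
\begin{enumerate}
\item If some $g\in V_{n,r}$ satisfies $\alpha_i^g=\beta_i$ for all $i$, then there is such a $g$ of size at most $c_n^{\sigma}$.
\item $C(\langle\alpha_1,\dots,\alpha_k\rangle)$ is generated by its elements of size at most $c_n^\sigma$.
\end{enumerate}
Hence the simultaneous conjugacy problem in $V_{n,r}$ is decidable, and generators for the centralizer of a finite set can be computed. No subexponential bound holds in (1), even for $k=2$.
\end{theorem}

\begin{theorem}\label{distortion}
Every finitely generated centralizer in $V_{n,r}$ is undistorted.
\end{theorem}

We leave two questions open.

\begin{question}
Which locally virtually abelian groups are centralizers in $V_{n,r}$?
\end{question}

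\begin{question}
Can simultaneous conjugacy in $V_{n,r}$ be decided in polynomial time, without writing down a conjugator?
\end{question}

\subsection{Our general approach}

Call two nodes equivalent if a sequence of generators of $H$ carries one to the other by prefix replacements. The equivalence classes form a finite graph with trees attached. A node with an infinite class lies downstream of a cycle of this graph, and each cycle gives an element of $H$ with an attracting fixed point. A centralizing element has finitely many choices for the image of this point and one integer's worth of choice for its slope there. This accounts for the virtually cyclic groups.

For simultaneous conjugacy we must bound that integer. We show that if a conjugator has a very large slope, then the action on the component is induced from the action of a virtually cyclic group. This provides a centralizing element with which the slope can be reduced.

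\section{Basic definitions}\label{sec:basic}

Groups act on the right, and $\alpha^g=g^{-1}\alpha g$. Put $\CS_n=\{0,\dots,n-1\}^\omega$, and let $\CS_{n,k}$ be the disjoint union of $k$ copies of $\CS_n$, each marked by a \emph{root}. A \emph{string} is a finite word in $0,\dots,n-1$. A \emph{node} $u$ is a root followed by a string, whose length is denoted $|u|$. The \emph{cone} of $u$ is the set of points with prefix $u$. We say $u$ lies in a set if its cone does.

A \emph{$V$-map} is a homeomorphism between compact open subsets of such spaces which is given by finitely many prefix replacements $u\eta\mapsto v\eta$. Its \emph{size} is the least number of replacements needed. The $V$-maps $U\to U$ form a group $V(U)$, and $V_{n,r}=V(\CS_{n,r})$. These groups are finitely generated \cite{Higman}. Disjoint unions of $k\ge1$ and $k'\ge 1$ cones are related by a $V$-map if and only if $k\equiv k'\pmod{n-1}$, and then by one of size at most $\max(k,k')$.

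A \emph{chart} is a $V$-map $\phi$ from $\CS_n$ onto a subset of $\CS_{n,r}$. We identify a node $u$ with the chart $\eta\mapsto u\eta$. For a string $x$, let $\phi x$ be the chart $\eta\mapsto(x\eta)\phi$. For a $V$-map $g$ defined on the image of $\phi$, let $\phi\cdot g$ be the composite. Then
\[
(\phi x)\cdot g=(\phi\cdot g)x.
\]
We say $g$ is \emph{affine} on $u$ if $u\cdot g$ is a node. This property passes to descendants, and holds for all but finitely many nodes in the domain of $g$. The (logarithmic) \emph{slope} of $g$ at $\xi$ is $\lambda_\xi(g)=|u\cdot g|-|u|$, for any long prefix $u$ of $\xi$. It satisfies $\lambda_\xi(gh)=\lambda_\xi(g)+\lambda_{\xi g}(h)$. If $g$ fixes $\xi$ with slope $0$, then $g$ is the identity near $\xi$. The interior of the fixed set of $g$ is clopen.

\section{The folded graph and related objects}\label{sec:fold}

Let a free group $\Phi$ of finite rank act on $\CS_{n,r}$ through $H\le V_{n,r}$. By a \emph{generator} we mean a basis element of $\Phi$ or its inverse, and $|w|$ is the word length of $w\in\Phi$. Choose a finite $n$-ary forest $\mathcal F$ containing the domain forests of all generators, and hence also their range forests. Let $N$ be its number of nodes. An element $w\in\Phi$ is affine on every node of length at least $N|w|$, fails to be affine on at most $N|w|$ nodes, and has slopes of absolute value at most $N|w|$.

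Let $\Gamma$ be the graph on the set of nodes which joins $u$ to $u\cdot s$ whenever a generator $s$ is affine on $u$. Write $u\sim v$ if $u$ and $v$ are connected in $\Gamma$. Appending a fixed string to all nodes of a path gives another path, so $u\sim v$ implies $ux\sim vx$. The \emph{folded graph} $Q$ has the classes $\bar u$ as vertices, with a directed edge labelled $i$ from $\bar u$ to $\overline{ui}$. The prefixes of a node trace out a directed path in $Q$. The \emph{core} consists of the classes meeting $\mathcal F$, so it has at most $N$ vertices. A \emph{core node} is a node whose class is in the core.

\begin{lemma}\label{fold}
\begin{enumerate}
\item $Q$ consists of the core together with full infinite $n$-ary trees, attached by their roots to some core vertices and directed away from the core.
\item If $u\sim v$, they are joined in $\Gamma$ by a path of length at most $2^N(|u|+|v|+1)$.
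\item If $u,v$ are nodes and $u\cdot w=v$ for some $w\in\Phi$, then $ux\sim vx$ whenever $|x|\ge N^2$.
\end{enumerate}
\end{lemma}

\begin{pf}
Start with the partition of $\mathcal F$ into singletons, and for as long as possible merge two distinct blocks by one of the following rules.
\begin{itemize}
\item Merge the blocks of $u$ and $u\cdot s$, where $u$ is a leaf of the domain forest of $s$.
\item Merge the blocks of $ui,vi\in\mathcal F$, where $u$ and $v$ are already in one block.
\end{itemize}
At each merger record a path in $\Gamma$ between the two named nodes. For the first rule this is an edge. For the second, concatenate previously recorded paths, each used at most once, and append $i$. There are fewer than $N$ mergers, and after the first the total recorded length at most doubles each time. So nodes in one final block are joined by a path of length at most $2^N$.

Form a graph $Q'$ on the final blocks, with an edge labelled $i$ from the block of $u$ to that of $ui$ whenever $ui\in\mathcal F$. Each block has either one outgoing edge for each $i$, or none. Attach a full tree to each block of the latter kind. Every node now determines a path in $Q'$, and by the first rule, nodes adjacent in $\Gamma$ determine the same endpoint. Conversely, induction on $|u|$ shows that $u$ is joined by a path of length at most $2^N|u|$ to a node $u_0x$, where $u_0\in\mathcal F$ belongs to the last block visited and $x$ labels the rest of the path of $u$. Thus nodes with the same endpoint are joined by a path as in (2), and $Q'=Q$.

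For (3), we have $uy\sim vy$ for all sufficiently long $y$. Suppose $ux\not\sim vx$ with $|x|\ge N^2$, and take $x$ of maximal length. Then the vertex $\overline{ux0}=\overline{vx0}$ has two incoming edges, so it and all its predecessors are in the core. Hence the pair $(\overline{uy},\overline{vy})$ repeats as $y$ runs over the prefixes of $x$. Repeating the intervening string gives arbitrarily long $y$ with $uy\not\sim vy$, a contradiction.
\end{pf}

A \emph{loop} is a pair $(u,c)$ of a node and a nonempty string with $u\sim uc$ and $|u|,|c|\le N$. Its \emph{loop point} is $p=uc^\infty$. Any $h\in\Phi$ with $u\cdot h=uc$ fixes $p$ and has $\lambda_p(h)=|c|$. Call a node \emph{finite} or \emph{infinite} according to the cardinality of its class.

\begin{lemma}\label{infinite}
Descendants of infinite nodes are infinite, and so are core nodes of length at least $N$. All descendants of a finite non-core node are finite. Every infinite node $a$ satisfies $a\sim ux$ for some loop $(u,c)$ and some $x$ with $|x|\le|a|+N$.
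\end{lemma}

\begin{pf}
The first claim is clear. The path of a core node $b$ of length at least $N$ repeats a vertex within $N$ steps. So $b\sim ux$ for a loop $(u,c)$ and a string with $|x|<N$, and then $b\sim uc^kx$ for all $k\ge0$. Now write $a=a_0y$ with $a_0$ the longest core prefix. By Lemma \ref{fold}(1), the class of $a$ is $\{by: b\sim a_0\}$. This gives the remaining claims, since an infinite class contains a node of length at least $N$.
\end{pf}

\section{A partition of $\CS_{n,r}$}

For any $H\le V_{n,r}$, let $T_H$ be the open set of points having a neighborhood fixed pointwise by a finite index subgroup of $H$. Let $Z_H$ be its complement. Both sets are preserved by $H$ and by $C(H)$. In the rest of this section $H$ is finitely generated, with notation as in Section \ref{sec:fold}.

\begin{lemma}\label{partition}
\begin{enumerate}
\item $Z_H$ is the union of the cones of the infinite nodes of length $N$.
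\item $T_H$ is partitioned by the cones of a set of nodes of length at most $N$ which $H$ permutes affinely.
\item $Z_H$ is a finite disjoint union of minimal nonempty $H$-invariant clopen sets. Each infinite node lies in one of them.
\end{enumerate}
\end{lemma}

\begin{pf}
If $\xi$ has an infinite prefix $a$, the elements carrying $a$ to the various $b\sim a$ have different germs at $\xi$, so $\xi\in Z_H$. If the prefix of $\xi$ of length $N$ is finite, it is not a core node, so $\xi$ has a unique finite non-core prefix whose parent is a core node. The set of all such prefixes is a union of classes, by Lemma \ref{fold}(1), and every generator is affine on them. So $H$ permutes this finite set affinely. This proves (1) and (2).

An infinite node is equivalent to arbitrarily long nodes. An invariant clopen set therefore either contains its cone or misses it. By (1), there are only finitely many invariant clopen subsets of $Z_H$, and (3) follows.
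\end{pf}

We call the sets in (3) the \emph{components} of $H$. Two loops $(u_1,c_1)$ and $(u_2,c_2)$ are \emph{linked} if $u_1x_1\sim u_2x_2$ for some strings $x_1,x_2$. By Lemma \ref{fold}(1) the two paths already meet in the core, so we may take $|x_1|,|x_2|<N$.

\begin{lemma}\label{linked}
Each component contains a loop, and any two loops in one component are joined by a chain of at most $2N$ links.
\end{lemma}

\begin{pf}
The first claim follows from Lemmas \ref{infinite} and \ref{partition}(3). Consider the equivalence relation on loops generated by linking. To a class $\mathcal C$ associate the set of points having a prefix equivalent to some $ux$ with $(u,c)\in\mathcal C$. These sets are open, invariant and pairwise disjoint, and they cover $Z_H$. So they are clopen, and each component lies in one of them. Linking depends only on the core vertices $\bar u$, which bounds the length of a shortest chain.
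\end{pf}

\section{Centralizers over the set $T_H$}\label{sec:T}

Here $H$ is arbitrary. The argument is the one used for finite groups in \cite{BBG, MN, MMN}. Let $C_0(H)$ be the normal subgroup of $C(H)$ consisting of the elements which are the identity outside a compact subset of $T_H$.

\begin{proposition}\label{torsion}
We have $C_0(H)\cong\bigoplus_K V_{n,k_K}(N_H(K)/K)$, where $K$ runs over the stabilizers of points of $T_H$ up to conjugacy, and $k_K\in\{1,\dots,n-1,\infty\}$. If $H$ is finitely generated, the sum is finite and each $k_K$ is finite.
\end{proposition}

\begin{pf}
At $\xi\in T_H$, an element of $H$ fixing $\xi$ has a power which is trivial near $\xi$. It therefore has slope $0$ and is itself trivial near $\xi$. Since $H$ has finitely many restrictions to some neighborhood of $\xi$, the stabilizer is locally constant on $T_H$.

Let $T_K$ be the open set of points of $T_H$ with stabilizer $K$. The finite group $L=N_H(K)/K$ acts freely on it. Cover $T_K$ by cones $B_1,B_2,\ldots\subseteq T_K$, each disjoint from its nontrivial $L$-translates. Then
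\[
U=\bigcup_i\Big(B_i\setminus\bigcup_{j<i}B_jL\Big)
\]
is a fundamental domain for $L$. It is a disjoint union of cones, so we may identify it with some $\CS_{n,k}$, where $k<n$ or $k=\infty$. The map $(\xi,Kh)\mapsto\xi h$ identifies $U\times(K\backslash H)$ with $T_KH$.

An element $g\in C(H)$ preserves $T_K$. So for $\xi\in U$ and $h\in H$ we can write
\begin{equation}\label{coords}
(\xi h)g=(\xi\gamma)f(\xi)h,
\end{equation}
where $\gamma$ is a bijection of $U$ given locally by prefix replacements and $f:U\to L$ is locally constant. Conversely, any compactly supported pair $(f,\gamma)$ defines an element of $C_0(H)$ by (\ref{coords}). Finally, a compact subset of $T_H$ meets only finitely many of the disjoint open sets $T_KH$. If $H$ is finitely generated then $T_H$ is compact, and so is each $U$.
\end{pf}

For finitely generated $H$ we always choose $U$ as follows. Among the nodes of Lemma \ref{partition}(2), take one with stabilizer $K$ from each orbit which contains such a node, and let $U$ be the union of their cones.

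\section{Centralizers over the set $Z_H$}

Let $H$ be finitely generated. An \emph{isomorphism} of components is an equivariant $V$-map between them, and $\Aut(Z)$ is the group of isomorphisms $Z\to Z$.

\begin{lemma}\label{vc}
Let $p$ be a loop point of a component $Z$. The stabilizer of $p$ has finite index in $\Aut(Z)$, and $\lambda_p$ embeds it in $\Z$. In particular $\Aut(Z)$ is virtually cyclic.
\end{lemma}

\begin{pf}
Let $h\in H$ fix $p$ with nonzero slope. Each prefix replacement of $h$ has at most one fixed point of nonzero slope. So $h$ has finitely many such points in $Z$, and $\Aut(Z)$ permutes them. If $g\in\Aut(Z)$ fixes $p$ with slope $0$, then the interior of its fixed set is nonempty, clopen and $H$-invariant, so it is all of $Z$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The sets $T_H$ and $Z_H$ are clopen, so $C(H)$ is the direct product of $C_0(H)$ and the group of equivariant $V$-maps of $Z_H$. The first factor is given by Proposition \ref{torsion}. An element of the second permutes the components by isomorphisms, and any choice of such isomorphisms defines an element. So this factor is $\prod_j\Aut(Z_j)\wr\Sym(q_j)$, where $Z_j$ represents an isomorphism class of $q_j$ components. Lemma \ref{vc} completes one direction.

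For the converse we first realize each factor as the centralizer in $V(X)$ of a finitely generated group, for a suitable $X$.

For $V_{n,k}(L)$, let $L\times\Sym(3)$ act on $\CS_{n,k}\times L\times\{1,2,3\}$ through the last two coordinates. Here $K=\Sym(2)$ and $N(K)/K\cong L$, so Proposition \ref{torsion} applies.

For finite $E$, let $E\times V_n$ act on $X=E\times\CS_n$, with $E$ acting by right translations. This is a single component. A centralizing element preserves $E\times B$ for each cone $B$, since this is the set of points moved by some element of $V_n$. So it preserves the second coordinate. The permutation of $E$ which it induces over $\eta\in\CS_n$ is locally constant in $\eta$ and constant on $V_n$-orbits, hence constant. It commutes with right translations, so it is a left translation. Thus $\Aut(X)\cong E$.

For infinite $E$, choose a normal infinite cyclic subgroup $\langle\zeta\rangle$ with transversal $t_1=1,\dots,t_I$. Let $X=\CS_{n,2I}$ have roots $a_i,b_i$, and let $D\subset\CS_n$ consist of the sequences not beginning with $0$. Identify $(t_i\zeta^k,\eta)\in E\times D$ with $a_i0^k\eta$ if $k\ge0$, and with $b_i0^{-k-1}\eta$ if $k<0$. This accounts for all of $X$ except the points $a_i0^\infty$ and $b_i0^\infty$. On each coset, a left or right translation has the form $t_i\zeta^k\mapsto t_j\zeta^{\pm k+l}$, so it extends to an element of $V(X)$. Let $E$ act by right translations. A nonempty invariant clopen set contains some $E\times\{\eta\}$, hence a neighborhood of $a_10^\infty$, hence all of $X$. So $X$ is a single component. A centralizing element $g$ permutes the $2I$ points with finite orbit, and is a prefix replacement near $a_10^\infty$. So for some $k$ and some $e\in E$ it maps $(\zeta^k,\eta)$ to $(e,\eta)$ for all $\eta\in D$. By equivariance $g$ is left translation by $e\zeta^{-k}$. Again $\Aut(X)\cong E$.

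In either case, the diagonal action on $q$ copies of $X$ has centralizer $E\wr\Sym(q)$.

Now use $V$-maps to place the models for all the factors on disjoint clopen subsets of $\CS_{n,r}$, leaving a nonempty remainder $W$. Let $H$ be the direct product of $V(W)$ and the groups acting in the models. Each of these clopen sets is the closure of the support of its group, so $C(H)$ preserves it. The centralizer of $V(W)$ in $V(W)$ is trivial, so $C(H)$ is the required product.
\end{pf}

\section{Centralizers of arbitrary subgroups}\label{sec:arbitrary}

\begin{pf}[Proof of Theorem \ref{arbitrary}]
Write $C(H)$ as an ascending union of finitely generated groups $A_i$, and put $H_i=C(A_i)\ge H$. By Corollary \ref{finf}, each $H_i$ is finitely generated. The groups $C(H_i)$ ascend, and $A_i\le C(H_i)\le C(H)$. This proves (1).

Since $H\le H_i$, we have $T_{H_i}\subseteq T_H$ and so $C_0(H_i)\le C_0(H)$. The group $C(H_i)/C_0(H_i)$ is virtually abelian by the proof of Theorem \ref{main}. So $C(H)/C_0(H)$ is locally virtually abelian, and Proposition \ref{torsion} gives (2).

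For the last assertion, let $G$ be the union of finite groups $1=G_0\le G_1\le\cdots$. Put $X=U=\CS_{n,n-1}$, so that $U$ is related by a $V$-map to any finite number of copies of itself. Enumerate $V(X)$ as $g_0,g_1,\ldots$. We construct identifications $X=G_i\times\Delta_i\times U$ by $V$-maps, with $\Delta_i$ finite and $\Delta_0$ a point. The group $G_i$ acts by left translations and $\Sym(\Delta_i)$ acts on the middle coordinate. Each of these two commuting groups will be contained in its successor.

Given stage $i$, choose a partition $U=U_1\sqcup U_2\sqcup U_3$, $V$-maps $\theta_d:U\to U_d$, and elements $y_d\in G_i$. Put $\Delta_{i+1}=\Delta_i\times\{1,2,3\}$, and give the point $(yy_d,\delta,\eta\theta_d)$ the new coordinates $(y,(\delta,d),\eta)$.

Suppose $g_i$ commutes with $\Sym(\Delta_{i+1})$ for every such choice. Then it preserves the $\Delta_{i+1}$-coordinate, as $|\Delta_{i+1}|\ge3$. Since $U_1$ can be an arbitrarily small neighborhood of any point, $g_i$ has the form $(y,\delta,\eta)\mapsto(y\pi_\eta,\delta,\eta)$ in the old coordinates, with $\pi_\eta\in\Sym(G_i)$ locally constant. We can arrange that $\eta\theta_1$ and $\eta\theta_2$ lie in any two given nonempty open sets for some $\eta$. Taking $y_1=y_2=1$ shows that $\pi_\eta$ is constant. Varying $y_2$ then shows that it commutes with right translations. So $g_i\in G_i$.

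Thus if $g_i\notin G_i$ we can, and do, make a choice for which $g_i$ fails to commute with $\Sym(\Delta_{i+1})$. To finish the step, split the last factor $U$ into copies of $U$ indexed by a right transversal of $G_i$ in $G_{i+1}$.

By construction the centralizer of $\bigcup_i\Sym(\Delta_i)$ in $V(X)$ is $G$. Place $X$ on a proper clopen subset of $\CS_{n,r}$ and adjoin the group $V(W)$ of the complement, as before.
\end{pf}

\section{Simultaneous conjugacy}\label{sec:conj}

The tuples of Theorem \ref{conj} give two actions of one free group $\Phi$, and a conjugator is an equivariant $V$-map from the first to the second. Choose one forest $\mathcal F$ for both actions, with $N\le4\sigma$ nodes. We use the notation of Section \ref{sec:fold} for both.

Call a quantity \emph{small} if its absolute value is at most $c^N$ for a constant $c$ depending only on $n$. Polynomials in small quantities are small, and so is the number of nodes of length at most $N$. The constant $c$ is enlarged a fixed finite number of times, always effectively.

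Until Subsection \ref{sub:end}, $g:Z\to Z'$ is an isomorphism from a component of the first action to a component of the second. For charts in one $\Phi$-orbit, let $d(\phi,\psi)$ be the least $|w|$ with $\phi\cdot w=\psi$. Composition with $g$ preserves $d$. By Lemma \ref{fold}(2), equivalent nodes of small length are at small distance.

\subsection{Slopes at loop points}

\begin{lemma}\label{data}
For each loop $(u,c)$ in $Z$ there are $h\in\Phi$, a node $v$ in $Z'$ and $m\in\Z$, with $|h|$ and $|v|$ small, such that
\[
u\cdot h=uc,\qquad v\cdot h=vc,\qquad v\sim vc,\qquad u\cdot g=v\cdot h^m.
\]
Put $\rho=d(u\cdot g,v)$ and $p=uc^\infty$. Then $\lambda_p(g)=|v|-|u|+m|c|$ and $|m|/N\le\rho\le|h||m|$. Moreover, there is a small $\kappa$ such that
\begin{equation}\label{far}
d((ux)\cdot g,\,vx)\ge\rho-\kappa\quad\text{for every string }x.
\end{equation}
\end{lemma}

\begin{pf}
Lemma \ref{fold}(2) provides $h$. For big $k$, the chart $b=(uc^k)\cdot g$ is a long node, and $b\cdot h=bc$. Write $b=vy$, where $N|h|\le|v|<N|h|+|c|$ and $|c|$ divides $|y|$. Then $v\cdot h$ is a node and $(v\cdot h)y=vyc$. Comparing blocks of length $|c|$ gives $v\cdot h=vc$ and $y=c^j$. Hence $u\cdot g=b\cdot h^{-k}=v\cdot h^{j-k}$. Replacing $v$ by $vc^{N^2}$ and adjusting the exponent, we obtain $v\sim vc$ from Lemma \ref{fold}(3).

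The formula for $\lambda_p(g)$ and the upper bound on $\rho$ are immediate. If $v\cdot w=v\cdot h^m$, then $w$ has slope $m|c|$ at $vc^\infty$, which gives the lower bound.

For (\ref{far}) we may assume $m\ge0$, since otherwise we can exchange $(u,g,m)$ and $(v,g^{-1},-m)$. Then $u\cdot g=vc^m$. Suppose $(vc^mx)\cdot w=vx$. Apply the letters of $w$ to $vc^m$ for as long as the result is a node. If we reach the end of $w$, the final node is $v$, and $\rho\le|w|$. Otherwise we stop at a node on which some generator is not affine. This node is in $\mathcal F$ and is equivalent to $v$, so it is at small distance from $v$.
\end{pf}

Fix such data $h,v,m,\rho$ for every loop in $Z$.

\begin{lemma}\label{spread}
The values of $\rho$ for any two loops in $Z$ differ by a small amount. There is a small $\kappa$ such that $g$ has size at most $\kappa(1+|\lambda_p(g)|)$ for every loop point $p$ of $Z$.
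\end{lemma}

\begin{pf}
By Lemma \ref{linked} it suffices to compare linked loops, say $u_1x_1\sim u_2x_2$ with $|x_i|<N$. The nodes $v_1x_1$ and $v_2x_2$ are in one $\Phi$-orbit. After appending $N^2$ zeros to both $x_i$, we have $v_1x_1\sim v_2x_2$. So $d(u_1x_1,u_2x_2)$ and $d(v_1x_1,v_2x_2)$ are small. By (\ref{far}), the distance $d((u_ix_i)\cdot g,v_ix_i)$ lies between $\rho_i-\kappa$ and $\rho_i$. The triangle inequality shows that $\rho_1-\rho_2$ is small.

Consequently, for every loop, $|m|$ is at most a small multiple of $1+|\lambda_p(g)|$. Each node $a$ of length $N$ in $Z$ has the form $(ux)\cdot w$ with $(u,c)$ a loop and $|w|$ small. Then $a\cdot g=(vx)\cdot h^mw$ has size at most $1+nN(|m||h|+|w|)$. Now sum over $a$.
\end{pf}

\subsection{A lemma on free groups}

We use Lucchini's theorem \cite[Theorem 2.20]{Isaacs}: a proper cyclic subgroup of a finite group, with trivial normal core, has order less than its index.

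Call $M\le\Phi$ a \emph{$\kappa$-kernel} if it is the kernel of a nonzero homomorphism $\chi:P\to\Z$, where $[\Phi:P]\le\kappa$ and $|\chi(w)|\le\kappa|w|$ for all $w\in P$.

\begin{lemma}\label{kernel}
There is an integer $R$, bounded by a fixed polynomial in $\kappa$, such that the following hold for every $\kappa$-kernel $M$, with $J=N_\Phi(M)$.
\begin{enumerate}
\item $M$ is normally generated in $P$, and $J$ is generated, by elements of length at most $R$.
\item Any $\kappa$-kernel with the same elements of length at most $R$ as $M$ equals $M$.
\item There is $\zeta\in P$ with $|\zeta|\le R$ and $\chi(\zeta)\ne0$ such that $\langle\zeta\rangle M$ is normal in $J$ and has index at most $R$ in $\Phi$.
\item Every element of finite order in $J/M$ has a conjugate represented by an element of length at most $R$.
\end{enumerate}
\end{lemma}

\begin{pf}
Say \emph{short} for length polynomially bounded in $\kappa$. A subgroup of index $I$ in $\Phi$ has coset representatives of length at most $I$ and generators of length at most $2I$. This applies to $P$ and to $J\ge P$.

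There is a short $t\in P$ with $\chi(P)=\chi(t)\Z$. Indeed, let $a_0$ be one of these generators of $P$ with $\chi(a_0)\ne0$. Modulo $\chi(a_0)$, a generator of $\chi(P)$ is the image of a product of fewer than $|\chi(a_0)|$ generators of $P$, and we correct this product by a power of $a_0$. The short elements $at^{-\chi(a)/\chi(t)}$, for $a$ a generator of $P$, normally generate $M$. This proves (1).

For (2), let $M'\le P'$ be the other kernel. Apply the preceding paragraph to $\chi$ on $P\cap P'$, obtaining a short element $t_1$. The group $M\cap P'$ is normally generated in $P\cap P'$ by short elements, so $M\cap P'\le M'$. Any $a\in M$ can be written $a_1t_1^ka_2$ with $a_1\in M\cap P'$, $a_2\in P$ and $|a_2|\le\kappa^2$. From $k\chi(t_1)=-\chi(a_2)$ we see that $t_1^ka_2$ is a short element of $M$. So $a\in M'$. By symmetry $M=M'$.

For (3), the image of $\langle t\rangle$ has index at most $\kappa$ in $J/M$. Let its normal core be generated by $t^k$, with $k\ge1$. Lucchini's theorem, applied to the quotient by this core, gives $k\le\kappa$. Take $\zeta=t^k$.

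For (4), represent the element by $a\zeta^k$ with $a\in J$ and $|a|\le\kappa^2$. If $a$ inverts $\zeta$ modulo $M$, then conjugating by a power of $\zeta$ reduces to $k\in\{0,1\}$. Otherwise $a$ centralizes $\zeta$ modulo $M$. With $I=[J:\langle\zeta\rangle M]$ we then have $a^I\zeta^{kI}\in M$. Applying $\chi$ gives $|k|\le\kappa|a|$.
\end{pf}

\subsection{Conjugators with large slope}

\begin{proposition}\label{large}
There is a small $\kappa_0$ with the following property. If $p$ is a loop point of $Z$ and $|\lambda_p(g)|>\kappa_0$, then some $z\in\Aut(Z)$ fixes $p$ and has $\lambda_p(z)$ small and nonzero.
\end{proposition}

\begin{pf}
Call a quantity \emph{large} if it is at least $|\lambda_p(g)|/\kappa-\kappa$ for some small $\kappa$. We choose $\kappa_0$ last, so that each large quantity below exceeds each small one.

By Lemmas \ref{data} and \ref{spread}, $\rho$ and $|m|$ are large for every loop in $Z$. The same holds for $g^{-1}$ and the loops in $Z'$. To see this, let $(u,c)$ be a loop with point $p$. Its node $v$ is a core node, so some $w$ of small length carries $v$ to an equivalent node of $\mathcal F$. Then $pgw$ is a loop point of $Z'$, and the slope of $g^{-1}$ there differs from $-\lambda_p(g)$ by at most $2N|w|$.

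Call a node $a$ in $Z$ an \emph{exit} for $g$ if $a\cdot g$ is a node of $\mathcal F$. There are at most $N$ exits. Suppose $a$ and $a\cdot s$ are adjacent in $\Gamma$, and $g$ is affine on $a$ but not on $a\cdot s$. Then $s$ is not affine on $a\cdot g$, so $a$ is an exit. Hence:
\begin{quote}
$(*)$ An infinite connected subgraph of $\Gamma$ in $Z$, containing a node on which $g$ is not affine, contains an exit.
\end{quote}
The same applies to $g^{-1}$.

\medskip
{\it Step 1: Every loop point in $Z$ or $Z'$ has an orbit of small cardinality.}

By symmetry consider a loop $(u,c)$ in $Z$. The orbits of $uc^\infty$ and $vc^\infty$ correspond under $g$. We treat the case $m>0$; for $m<0$ exchange $(u,g)$ and $(v,g^{-1})$. The orbit of $vc^\infty$ is $\{bc^\infty:b\sim v\}$. Call a string \emph{trailing} if it is a suffix of a power of $c$. If every $b\sim v$ is a node of length at most $N$ followed by a trailing string, then the orbit is small.

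Suppose some $b\sim v$ is not of this form. It is a core node, so its path repeats a vertex within $N$ steps. Thus $b=b_0y$, where $|b_0|\le N$, $y$ is not trailing, and $b_0\sim b_0e$ for a nonempty string $e$. We can make $|y|$ small while keeping $y$ non-trailing and $b_0y\sim v$. Indeed, write $y=y_1iy_2$ with $y_2$ the longest trailing suffix. Shorten $y_1$ to length less than $N$ by deleting cycles. Shorten $y_2$ to length less than $N^2$ by deleting closed subpaths of length divisible by $|c|$.

Form an infinite path $\pi$ in $\Gamma$ as follows. Go from $v$ to $b_0y$ by a path of small length. Then go from $b_0e^ky$ to $b_0e^{k+1}y$, for $k=0,1,\ldots$, by appending $e^ky$ to a fixed path from $b_0$ to $b_0e$. Every node of $\pi$ has small length or ends in $y$. So its longest trailing suffix has length at most some small $\kappa$.

Let $\pi_j$ be $\pi$ with $c^j$ appended. The longest trailing suffix of a node of $\pi_j$ has length between $j|c|$ and $j|c|+\kappa$. So a node lies on at most $\kappa+1$ of the $\pi_j$. For $0\le j<m-|u|$, the map $g^{-1}$ is not affine on the initial node $vc^j$ of $\pi_j$, because $(vc^m)\cdot g^{-1}=u$. By $(*)$, each of these $\pi_j$ contains an exit for $g^{-1}$. Hence $m-|u|\le N(\kappa+1)$, which is impossible as $m$ is large.

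\medskip
We note a consequence for the folded graphs:
\begin{quote}
$(**)$ Over $Z$ and over $Z'$, no directed path (even of length zero) joins two different simple cycles.
\end{quote}
Otherwise we would have $b\sim be$ and $by\sim byc$, where $e$ and $c$ label different simple cycles. Then $yc^\infty\ne e^\infty$. So the points $be^kyc^\infty$ are distinct, and they all lie in the orbit of a loop point.

\medskip
Write $\Phi^0_\xi$ for the subgroup of elements acting trivially near $\xi$. Let $\mathcal M$ be the set of groups $\Phi^0_q$, for $q$ in the orbit of a loop point of $Z'$. This finite set is closed under conjugation and contains $\Phi_p^0=\Phi^0_{pg}$. By Step 1 its members are $\kappa$-kernels for a small $\kappa$, with $P$ the stabilizer of $q$ and $\chi=\lambda_q$. Take $R$ from Lemma \ref{kernel}, and put $\ell=(R+2)N$. Both are small.

\medskip
{\it Step 2: For each $\xi\in Z$, there is $M(\xi)\in\mathcal M$ with the same elements of length at most $R+2$ as $\Phi^0_\xi$.}

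Let $a$ be the prefix of $\xi$ of length $\ell$. An element of length at most $R+2$ is affine on $a$. So it lies in $\Phi_\xi^0$ if and only if it fixes $a$, or equivalently any one descendant of $a$.

The vertex $\bar a$ can be reached from a cycle. By $(**)$, and since $n\ge2$, some edge out of $\bar a$ leads to a vertex from which no cycle can be reached. Let $e$ be a string of length $N+1$ beginning with the label of this edge. The $N+1$ prefixes of $ae$ longer than $a$ lie in distinct infinite classes. If $g$ were not affine on $ae$, each of these classes would contain an exit, by $(*)$. So $g$ is affine on $ae$.

By Lemma \ref{infinite}, $a=(ux)\cdot w$ for a loop $(u,c)$, with $|x|$ and $|w|$ small. The node $b=(ae)\cdot g$ is in the $\Phi$-orbit of $vxe$. After lengthening $e$ by $N^2$ letters, we have $b\sim vxe$. By (\ref{far}), $d(b,vxe)$ is large, so $|b|$ is large by Lemma \ref{fold}(2). Only the last $|vxe|$ steps of the path of $b$ can be outside the core. By $(**)$, the part inside the core enters one simple cycle, runs around it, and continues for fewer than $N$ steps after leaving it. Hence $b$ shares its prefix of length $\ell$ with a loop point $q$ of $Z'$. Since $ae$ and $b$ have the same stabilizer in $\Phi$, we can take $M(\xi)=\Phi^0_q$.

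\medskip
{\it Step 3: The action on $Z$ is induced from a virtually cyclic group.}

By Lemma \ref{kernel}(2), $M(\xi)$ is unique, it depends only on the prefix of $\xi$ of length $\ell$, and $M(\xi s)=M(\xi)^s$ for every generator $s$. Put
\[
M=M(p)=\Phi_p^0,\qquad J=N_\Phi(M),\qquad Y=\{\xi\in Z:M(\xi)=M\}.
\]
The clopen set $Y$ is preserved by $J$ and is disjoint from $Yw$ for $w\notin J$. Its finitely many translates cover $Z$, since $Z$ is a component. The elements of $M$ of length at most $R$ fix $Y$ pointwise. By Lemma \ref{kernel}(1), so does all of $M$.

In fact $\Phi^0_\xi=M$ for all $\xi\in Y$, and hence for all $\xi\in Yg$. For $\Phi^0_\xi$ has infinite index in $\Phi$, so $\Phi^0_\xi/M$ is a finite subgroup of the virtually cyclic group $J/M$. If it were nontrivial, Lemma \ref{kernel}(4) would give a point $\xi'\in Y$ and an element of $\Phi^0_{\xi'}\setminus M$ of length at most $R$. This contradicts $M(\xi')=M$.

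\medskip
{\it Step 4: Construction of $z$.}

Take $\zeta$ from Lemma \ref{kernel}(3), with $P$ the stabilizer of $p$ and $\chi=\lambda_p$. Define $\delta:J\to\{\pm1\}$ by $j\zeta j^{-1}\in\zeta^{\delta(j)}M$. Since $\delta$ may be nontrivial, we have to choose between $\zeta$ and $\zeta^{-1}$ at each point of $Y$. We use the following observation.
\begin{quote}
$(\dagger)$ If $b,b'$ are nodes of small length in $Yg$ and $b\cdot\zeta^k=b'$, then $k$ is small.
\end{quote}
Indeed, Lemma \ref{fold}(2,3) gives $w$ of small length which agrees with $\zeta^k$ on a descendant of $b$. By Step 3, $\zeta^kw^{-1}\in M$, so $k\chi(\zeta)=\chi(w)$.

Let $a$ be a node of length $\ell$ in $Y$. As in Step 2, $a\cdot g$ is at large finite distance from a node $b_a=vx$ of small length. The group $\langle\zeta\rangle M$ has index at most $R$, and $M$ acts trivially on $Yg$. So we can write
\[
a\cdot g=b_a\cdot t_a\zeta^{k(a)}\qquad\text{with }|t_a|\le R,
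\]
and $|k(a)|$ is large. For $\xi$ in the cone of $a$, let $\varepsilon(\xi)$ be the sign of $k(a)$.

We claim that $\varepsilon(\xi j)=\delta(j)\varepsilon(\xi)$ for $j\in J$. It suffices to treat $|j|\le R$. Let $a$ and $a'$ be the prefixes of $\xi$ and $\xi j$ of length $\ell$. Take the prefix $ae$ of $\xi$ with $|e|=2RN$. Then $(ae)\cdot j=a'e'$ with $RN\le|e'|\le3RN$. Both
\[
(a'e')\cdot g\zeta^{-k(a')}=(b_{a'}e')\cdot t_{a'}\qquad\text{and}\qquad (a'e')\cdot g\zeta^{-\delta(j)k(a)}=(b_ae)\cdot t_aj
\]
are nodes of small length in $Yg$. By $(\dagger)$, $k(a')-\delta(j)k(a)$ is small, and the claim follows.

Define $\xi z=\xi\zeta^{\varepsilon(\xi)}$ for $\xi\in Y$. The two clopen level sets of $\varepsilon$ are $\zeta$-invariant, so $z\in V(Y)$. By the claim, $z$ commutes with $J$. It therefore extends to an element of $\Aut(Z)$ by $(\xi w)z=(\xi z)w$. This element fixes $p$, and $\lambda_p(z)=\pm\chi(\zeta)$ is small and nonzero.
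\end{pf}

\subsection{The size of a conjugator}\label{sub:end}

\begin{pf}[Proof of Theorem \ref{conj}]
A conjugator maps the components of the first action isomorphically onto those of the second. Let $g:Z\to Z'$ be one of its restrictions, and let $p$ be a loop point of $Z$. If $|\lambda_p(g)|>\kappa_0$, take $z$ from Proposition \ref{large}. Since $\lambda_p(z^kg)=k\lambda_p(z)+\lambda_p(g)$, we can replace $g$ by an isomorphism $z^kg$ with small slope at $p$. By Lemma \ref{spread}, both this isomorphism and $z$ have small size.

On the torsion parts, the same stabilizers $K\le\Phi$ occur for both actions. As in (\ref{coords}), the conjugator induces a $V$-map $U\to U'$ between the fundamental domains for each $K$. Both are unions of a small number of cones from Lemma \ref{partition}(2). So there is a $V$-map $U\to U'$ of small size, and its equivariant extension has small size. Assembling these maps proves (1).

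For (2), take the two actions to be equal. The first paragraph shows that each $\Aut(Z)$ is generated by elements of small size, and that isomorphic components can be exchanged by an element of small size. Each factor $V(U)(L)$ of $C_0(H)$ is generated by $V(U)$ and the labellings which are constant on one fixed proper cone of $U$ and trivial elsewhere. Generators of small size for $V(U)$ are obtained by transporting fixed generators of some $V_{n,k}$, $k<n$, along a $V$-map of small size. This proves (2). The algorithmic statements follow by listing all elements up to the given size.

For the lower bound, fix $\nu\ge1$. Choose nodes $A_0,\dots,A_{\nu-1},B_0,\dots,B_\nu$ which are distinct leaves of a forest with $O(\nu)$ nodes. Define three elements of size $O(\nu)$ by the following rules, for $0\le i<\nu$ and digits $j$ modulo $n$, and by the identity elsewhere:
\[
\alpha:A_i0\leftrightarrow B_{i+1},\qquad \alpha':A_i1\leftrightarrow B_{i+1},\qquad \beta:B_i\mapsto A_i,\ \ A_ij\mapsto B_i(j+1).
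\]
Let $\mathcal P$ be the set of nodes $A_ix$ and $B_ix$ with $|x|=\nu-i$. Each of $\langle\alpha,\beta\rangle$ and $\langle\alpha',\beta\rangle$ permutes $\mathcal P$ affinely and transitively. Let $\tau\in V_{n,r}$ permute $\mathcal P$ by adding $1$ to every digit of $x$, and be the identity elsewhere. Then $\tau$ conjugates $(\alpha,\beta)$ to $(\alpha',\beta)$.

Any conjugator $g$ between these pairs preserves the cone of $B_\nu$, which consists of the points moved by the group but fixed by $\beta$. By transitivity, $g$ permutes the cones of $\mathcal P$ setwise as $\tau$ does. So $g$ is not affine on any $A_0x$ with $|x|=\nu-1$, and its size is at least $n^\nu$.
\end{pf}

\section{Centralizer (non)distortion}\label{sec:dist}

Word length in $V_{n,r}$ is not bounded linearly by size, so counting carets does not suffice. We delete leaves, much as one deletes strands from a braid.

In this section a \emph{forest} is a finite list of finite $n$-ary trees whose leaves carry distinct names. Two forests with the same names define a $V$-map. A \emph{move} permutes the trees, removes the top caret of a tree, or joins $n$ consecutive trees under a new caret. In every sequence of moves below, the number of trees stays bounded by a constant.

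If $\gamma\in V_{n,k}$ is represented by two forests related by $m$ moves, then $\gamma$ has word length $O(m)$. Indeed, fix an identification with $\CS_{n,k}$ of each $\CS_{n,k'}$ which can occur. Every move then becomes one of finitely many elements of $V_{n,k}$.

Conversely, an element of word length $m\ge1$ is represented by forests with $O(m)$ leaves related by $O(m)$ moves. To see this, write each generator as a fixed sequence of moves and perform these in turn, starting from trivial trees. Whenever a caret is to be removed from a trivial tree, first replace that leaf by a caret throughout the sequence so far.

A \emph{stack} is a list of fewer than $n$ trees. To \emph{push} a tree, put it at the front of the list, and join the trees if there are now $n$ of them. To \emph{pop}, undo the last push. Each operation takes $O(1)$ moves.

\begin{lemma}\label{stack}
Let $D$ be a forest with $m$ leaves and a bounded number of trees. Fix a total order on its leaves extending the left-to-right order in each tree. Then $O(m)$ moves convert $D$ into the stack obtained by pushing the leaves in this order, and each leaf is a separate tree at some stage.
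\end{lemma}

\begin{pf}
Put each tree on its own input stack. To obtain the next leaf from an input stack, pop a tree. If it is not a leaf, remove its top caret, push the resulting trees from right to left, and repeat. Draw leaves from the input stacks in the prescribed order and push them onto an output stack. Each vertex of $D$ is handled a bounded number of times.
\end{pf}

Given a set of \emph{retained} names, we \emph{prune} a tree to a list of fewer than $n$ trees, recursively. A retained leaf gives itself, and any other leaf gives the empty list. For a nontrivial tree, concatenate the lists of its $n$ subtrees, and join the first $n$ trees repeatedly until fewer than $n$ remain. This preserves the order of the retained leaves, and does not change a tree whose leaves are all retained. We prune a forest tree by tree. Forests related by one move have prunings related by $O(1)$ moves.

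\begin{pf}[Proof of Theorem \ref{distortion}]
By Theorem \ref{arbitrary}(1) it suffices to treat $C(H)$ with $H$ finitely generated. Conjugating by a $V$-map onto some $\CS_{n,r'}$, we may assume that the nodes in Lemma \ref{partition}(2) are roots. Choose a loop point $p$ in each component. By Lemma \ref{vc}, the elements fixing all these points form a finite index subgroup
\[
\prod_iV(U_i)(L_i)\times\Z^d\ \le\ C(H).
\]
Let $g$ be an element of this subgroup with word length $m\ge1$ in the ambient group. We show that each coordinate of $g$ has length $O(m)$ in its factor. For $\Z^d$ this follows from $|\lambda_p(g)|=O(m)$.

Let $(f,\gamma)$ be the coordinate of $g$ in $V(U)(L)$, as in (\ref{coords}). Represent $g$ by forests $D,D'$ with $O(m)$ leaves, related by $O(m)$ moves. Retain the names of the leaves of $D$ which lie in $U$. The pruning of $D$ is then the part $D_0$ of $D$ lying over $U$. The retained leaves of $D'$ lie in the $L$-translates of $U$. Translated back to $U$, they are the leaves of a forest $D_0'$ such that $(D_0,D'_0)$ represents $\gamma$.

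Pruning the whole sequence of moves relates $D_0$ to the pruning of $D'$ by $O(m)$ moves. The left-to-right order of $D_0'$ extends the order within each tree of this pruning, since $H$ acts affinely on the roots in $T_H$. Two applications of Lemma \ref{stack} therefore relate the pruning of $D'$ to $D'_0$ by $O(m)$ moves. So $\gamma$ has length $O(m)$.

Finally, $f$ is constant on each leaf of $D_0$. Apply Lemma \ref{stack} to $D_0$, multiply each leaf by its label when it first becomes a separate tree, and then reverse all the moves. This writes $f$ as a product of $O(m)$ elements from a fixed finite subset of $V(U)(L)$.
\end{pf}

\end{document}
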